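\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{nt}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Polarizations of higher order and Grothendieck--Riemann--Roch theorem for fibrations in real manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
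\maketitle

\begin{abstract}
We consider a fibration $q:M\to B$ in closed oriented real manifolds of any dimension $d$ and a complex vector bundle $E$ on $M$, both flat or holomorphic in the direction of the base. Using pseudodifferential operators, we construct a polarization of higher order on the infinite-dimensional bundle $q_*E$, in general after adding auxiliary circles. By means of indices and traces of operators we attach to it Chern character classes in the rational Deligne cohomology of $B$. The first of them is, modulo torsion, the class of a determinantal $d$-gerbe of the kind predicted by Bressler, Kapranov, Tsygan and Vasserot. We prove that all these classes are given by the Grothendieck--Riemann--Roch formula. This extends the rational form of Osipov's identity for the determinant central extension to all dimensions, ranks and degrees. As applications we obtain cohomology classes of diffeomorphism groups and a reciprocity law.
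\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Circle fibrations}
Let $q:M\to B$ be a fibration in oriented circles and $L$ be a complex line bundle on $M$. The sections of $L$ along the fibres form an infinite-dimensional bundle $q_*L$ on $B$. Its splitting into positive and negative Fourier modes is well defined up to smoothing operators. This polarization defines the determinant gerbe ${\mathcal Det}(L)$.

D.~V.~Osipov computed this gerbe at the level of the structure group, which is the semidirect product of analytic $\C^*$-valued functions and analytic diffeomorphisms of the circle. By \cite[Theorem~9.3]{O1}, the $12$th power of the determinant central extension is given by the $2$-cocycle
\begin{equation}\label{osipov}
\langle\Lambda,\Lambda\rangle^6\cdot\langle\Lambda,\Omega\rangle^{-6}\cdot\langle\Omega,\Omega\rangle .
\end{equation}
Here $\Lambda$ corresponds to $L$, $\Omega$ corresponds to the cotangent bundle of the circle, and the bracket comes from the product in Deligne cohomology. He deduced that $12\,[{\mathcal Det}(L)]=6\,q_*(c_1(L)^2)$ in $H^3(B,\Z)$. Formula~\eqref{osipov} is much finer than this consequence. Its last factor is invisible in $H^3(B,\Z)$, but for a flat fibration it gives the Godbillon--Vey class.

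\subsection{Fibres of higher dimension}
Now let the fibres be closed oriented manifolds of dimension $d$, and let $E$ be a complex vector bundle on $M$. P.~Bressler, M.~Kapranov, B.~Tsygan and E.~Vasserot expected that $q_*E$ has a ``$d$-fold polarization'' and a determinantal $d$-gerbe, see \cite[(0.4)]{BKTV}. They also expected corresponding classes in the cohomology of the structure group, and analogs of higher Chern classes, see \cite[(0.5)]{BKTV}. Without constructing the gerbe, they defined by Chern--Weil theory what its class in $H^{d+2}(B,\C)$ should be, and proved a Riemann--Roch formula for this class.

We construct the polarization and its Chern character, and we prove the Riemann--Roch theorem at the finer level of formula~\eqref{osipov}.

\subsection{Polarizations and their Chern character}
We treat two kinds of families together. The first kind consists of flat families. The second kind consists of families of totally real $d$-dimensional submanifolds in the fibres of a holomorphic submersion of relative dimension $d$. In both cases there are Deligne cohomology groups $H^r_D(B,\Q(m))$, see Section~\ref{sec-del}. In the flat case they equal $H^{r-1}(B,\C/\Q(m))$ for $m\ge1$.

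A polarization is a collection $P_1,\dots,P_n$ of pseudodifferential operators along the fibres such that, near every cotangent direction, one of them is microlocally $0$ or $1$. If the vertical tangent bundle $T$ is topologically trivial, then $n=d$ and $P_j$ cuts out the $j$th half-space. In general we allow the operators to depend on an auxiliary circle, and for even $d$ we first multiply the fibres by a circle.

In Section~\ref{sec-pol} we attach to a polarization the classes
$$
\Ch_m(q_*E)\in H^{2m+d}_D(B,\Q(m)),\qquad m\ge 1 .
$$
They are built from an index bundle and traces of operators. No characteristic classes of $E$ or $T$ enter the definition. If $B$ is a closed complex manifold, then $\Ch_1(q_*E)$ belongs to $H^{d+1}(B,\mathcal O_B^*)\otimes\Q$. We call it the class of the determinantal $d$-gerbe.

\subsection{The Riemann--Roch theorem}
In Theorem~\ref{main} we prove that for all $d\ge1$ and $m\ge1$
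\begin{equation}\label{RR}
\Ch_m(q_*E)=(2\pi i)^{-d}\;q_*\bigl(\Td(T_\C)\ch(E)\bigr)_{m+d}\qquad\text{in }\ H^{2m+d}_D(B,\Q(m)).
\end{equation}
For $d=m=1$ and a line bundle, twelve times the right hand side is the expression~\eqref{osipov}. For $m=1$ the image of~\eqref{RR} in $H^{d+2}(B,\C)$ is the class computed in \cite{BKTV}. In Section~\ref{sec-app} we deduce a statement on the cohomology of discrete diffeomorphism groups and a reciprocity law.

Our results are modulo torsion. In particular, they do not contain the integral statement of \cite{O1}. Also, we construct the cohomology class of the gerbe and not a higher category which represents it.

\subsection{The method and earlier work}
We add an arbitrary small vector field to the curvature of $q_*E$. The trace of the exponential of the new curvature is a distribution on the space of vector fields. The fixed point formula computes it exactly, and the Todd class appears as a Jacobian. Both sides of~\eqref{RR} arise from decompositions of this one distribution according to its wave front set. We show that any two such decompositions are equivalent, with control of the Hodge filtration. A locally constant ambiguity remains, and we remove it by a topological argument.

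Several ingredients are borrowed. Distributional traces are due to M.~F.~Atiyah \cite{A}, and their expression by integrals over the cotangent bundle to N.~Berline and M.~Vergne \cite{BV}. The use of several ideals whose intersection has a trace follows A.~A.~Beilinson \cite{Be}. The filtered secondary classes are those of M.~Karoubi \cite{Ka}. The last step uses the embedding method of \cite{AS}.

Local Riemann--Roch theorems for Lie algebras were obtained in \cite{FT,BNT,GW}, and the formal analog of~\eqref{osipov} in \cite{O2}. An index theorem for groups of diffeomorphisms in periodic cyclic cohomology is proved in \cite{PR}. A determinant $3$-cocycle on the gauge group of the $2$-torus is constructed in \cite{KNW}. Deligne classes of families of Dirac operators are studied in \cite{Lo,FL}. They depend on a metric, and diffeomorphisms do not preserve it.

\subsection{Organization of the paper}
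Section~\ref{sec-del} introduces families, Deligne cohomology and the right hand side of~\eqref{RR}.

Section~\ref{sec-cube} attaches a differential character to a cube of pseudodifferential idempotents.

Section~\ref{sec-pol} contains the construction of polarizations and of the left hand side of~\eqref{RR}.

Section~\ref{sec-loc} compares the two sides at the level of differential forms.

Section~\ref{sec-RR} completes the proof and gives the applications.

\section{Families and Deligne cohomology}\label{sec-del}

\subsection{Involutive structures}
All manifolds are smooth and all forms have complex coefficients. The base $B$ is compact and may have corners.

An {\em involutive structure} on $B$ is a subbundle $\V\subset T_\C B$ closed under the bracket. The $1$-forms vanishing on $\V$ generate an ideal in $\Omega(B)$. We denote its $p$th power by $F^p\Omega(B)$. It is stable under $d$.

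We say that a form has {\em defect at most $c$} if each of its homogeneous components lies in some $F^p\Omega^r$ with $r-2p\le c$. Bounds for the defect add under multiplication, and $d$ raises the defect by at most one.

\begin{defin}
A {\em family} over $(B,\V)$ consists of a fibre bundle $q:M\to B$ with closed oriented $d$-dimensional fibres, an involutive structure $\widetilde\V$ on $M$ which $dq$ maps isomorphically onto $q^*\V$, and a complex vector bundle $E$ on $M$ with a flat partial connection along $\widetilde\V$.
\end{defin}

We have three examples in mind.
\begin{itemize}
\item[(a)] $\V=0$. Then $q$ and $E$ are arbitrary.
\item[(b)] $\V=T_\C B$. A homomorphism from $\pi_1(B)$ to the group of orientation preserving automorphisms of a pair (manifold, vector bundle) defines a family.
\item[(c)] $B$ is complex and $\V=T^{0,1}B$. Let $X\to B$ be a holomorphic submersion of relative dimension $d$, let $M\subset X$ have totally real fibres, and let $E$ be holomorphic on $X$. We take $\widetilde\V=T^{0,1}X\cap T_\C M$.
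\end{itemize}
When we multiply $B$ by an interval or by a torus $\T^N=(S^1)^N$, we add the new directions to $\V$. Integration along them preserves the filtration $F$.

\subsection{Differential characters}
Put $\Q(p)=(2\pi i)^p\Q$. Let $\widehat H^r(B,\Q(p))$ be the group of differential characters. These are homomorphisms $h$ from smooth $(r-1)$-cycles to $\C/\Q(p)$ whose value on a boundary $\partial c$ is the integral over $c$ of an $r$-form $\curv h$. We use the following facts, see \cite{CS,BB,HS}.

An $(r-1)$-form $\eta$ defines a character $\iota(\eta)$ with curvature $d\eta$. It vanishes if $\eta$ is closed with periods in $\Q(p)$. The characters with zero curvature form the group $H^{r-1}(B,\C/\Q(p))$. Characters have products. They can be integrated along the oriented fibres of a submersion, provided that their support is compact. These operations commute with base change and satisfy the projection formula and the Stokes formula. In particular, for a character $h$ on $B\times[0,1]$ we have
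\begin{equation}\label{homot}
h|_1-h|_0=\iota\Bigl(\int_0^1\curv h\Bigr).
\end{equation}

The Deligne cohomology is
$$
H^r_D(B,\Q(p))=\{h\in\widehat H^r(B,\Q(p))\mid \curv h\in F^p\}\,\big/\,\iota\bigl(F^p\Omega^{r-1}(B)\bigr).
$$
For a closed complex manifold this is the usual rational Deligne cohomology.

For a connection with curvature $R$ we put $\ch=\tr e^R$ and $\Td=\det\bigl(R/(1-e^{-R})\bigr)$. Thus the components of degree $2j$ are $(-2\pi i)^j$ times the usual ones. They are the curvatures of the Cheeger--Simons characters $\widehat\ch_j,\widehat\Td_j\in\widehat H^{2j}(\,\cdot\,,\Q(j))$. The character $\widehat\ch$ is additive and multiplicative.

\subsection{Connections}\label{sec-conn}
A {\em connection} on $(q,E)$ consists of a complement $H$ to $T_\C$ in $T_\C M$, a connection $\nabla^E$ on $E$, and a connection $\nabla^T$ on $T_\C$ which along horizontal lifts of vector fields is the Lie derivative. It is {\em compatible} with a family if $\widetilde\V\subset H$ and $\nabla^E$ extends the partial connection. Compatible connections exist, and any two are joined by one over $B\times[0,1]$.

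Differentiation along horizontal lifts gives a connection $\nabla$ on the bundle $q_*E$ of smooth sections along the fibres. Its curvature $R=\nabla^2$ is a $2$-form with values in differential operators of order one.

For a compatible connection the curvatures of $\nabla^E$, $\nabla^T$ and $\nabla$ lie in $F^1$. Hence $(\widehat\Td(T_\C)\,\widehat\ch(E))_{j}$ defines a class in $H_D^{2j}(M,\Q(j))$. By~\eqref{homot} this class depends only on the partial connections along $\widetilde\V$. Locally $F^1\Omega(M)$ is generated by $F^1\Omega(B)$ and $d$ further $1$-forms. Therefore $q_*F^{m+d}\subset F^m$, and the right hand side of~\eqref{RR} is defined.

\section{Cubes of idempotents}\label{sec-cube}

\subsection{The trace}
For use in Section~\ref{sec-RR}, from now on $q:M\to B$ may be any submersion with oriented $d$-dimensional fibres, possibly noncompact or empty. Let $S^*$ be the sphere bundle of $T^*$.

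Let $\Psi$ be the algebra of smooth families of properly supported classical pseudodifferential operators along the fibres, acting on some vector bundle on $M$. The microsupport of a family is the smallest closed subset of $S^*$ outside which its symbol is rapidly decreasing, locally uniformly and with all derivatives, including those along $B$.

Fix closed sets $Z_1,\dots,Z_n\subset S^*$ with empty intersection. Let $I_j\subset\Psi$ be the ideal of operators with microsupport in $Z_j$. Let $I_0$ be the ideal of operators with compactly supported kernel. Commutation with a connection $\nabla$ preserves all these ideals. Their intersection $\mathcal S$ consists of compactly supported smooth kernels, and it has the trace $\Tr:\mathcal S\to C^\infty(B)$.

We call a collection $a=(a_J)$ in $\Psi$, indexed by subsets $J\subset\{0,\dots,n\}$, {\em coherent} if $a_J-a_{J\cup\{j\}}\in I_j$ for all $J$ and $j$. Coherent collections form an algebra. The alternating sum of the $a_J$ belongs to every $I_j$, so we can put
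$$
\Str a=\Tr\sum_J(-1)^{|J|}a_J .
$$

\begin{lemma}\label{trace}
We have $\Str[a,b]=0$ and $\Str[\nabla,a]=d\Str a$.
\end{lemma}
\begin{proof}
The second formula holds because locally $\nabla$ is the sum of $d$ and a differential operator along the fibres.

By M\"obius inversion, $a_J=\sum_{K\subset J}a^K$ with $a^K\in\bigcap_{j\in K}I_j$, and similarly for $b$. Up to sign, $\Str[a,b]$ is the sum of $\Tr[a^K,b^L]$ over the pairs with $K\cup L=\{0,\dots,n\}$. For such a pair $x=a^K$ and $y=b^L$ have disjoint microsupports, and one of them has compact support. Choose $C\in\Psi$ which is microlocally $0$ near the microsupport of $x$ and $1$ near that of $y$. Then $xC$ and $(1-C)y$ are smoothing, and
$$
\Tr(xy)=\Tr(yxC)+\Tr((1-C)yx)=\Tr(yx).\qedhere
$$
\end{proof}

\subsection{The differential character of a cube}
\begin{defin}
A {\em cube} is a coherent collection of idempotents $e$ with a connection $D=e\nabla e+A$, where $A=eAe$ is a coherent collection of $1$-forms on $B$ with values in $\Psi$.
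\end{defin}
By Lemma~\ref{trace} and the Bianchi identity, the form $\ch(e,D)=\Str(e\exp D^2)$ is closed. The {\em transgression} of a path of cubes is the integral over $[0,1]$ of this form on $B\times[0,1]$.

\begin{prop}\label{char}
Every cube has a character $\widehat\ch(e,D)\in\bigoplus_j\widehat H^{2j}(B,\Q(j))$ with curvature $\ch(e,D)$. It commutes with base change and is additive. Tensoring the cube with a vector bundle $W$ with connection on $B$ multiplies it by $\widehat\ch(W)$.
\end{prop}
\begin{proof}
{\em Step 1.} We simplify the cube by a canonical path. First deform $A$ linearly to zero. From then on we use the connections $e\nabla e$. For an idempotent $f$ put
$$
Z(f)=\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix},\qquad Z_s(f)=\frac{1+Z(f)}2+e^{\pi is}\,\frac{1-Z(f)}2 .
$$
Then $Z(f)^2=1$, so $Z_s(f)$ is a path of invertible elements from $1$ to $Z(f)$. Also $Z(f)$ conjugates $f\oplus(1-f)$ to $1\oplus0$.

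Fix $j$ and put $f_J=e_{J\cup\{j\}}$. Adding the cube $1-f$ does not change the form $\ch$, since its terms cancel in pairs. Now follow the path of cubes $Z_s(f)\,(e\oplus(1-f))\,Z_s(f)^{-1}$. At its end the $J$th idempotent is $1\oplus0$ whenever $e_J=f_J$.

We do this for $j=0,\dots,n$ in turn. After the step $j$ the $J$th idempotent is $1\oplus0$ whenever $J$ meets $\{0,\dots,j\}$. At the end all idempotents with $J\ne\emptyset$ equal $c=1\oplus0$. By coherence, the remaining idempotent lies in $c+\mathcal S$.

{\em Step 2.} This idempotent defines a class in $K_0(\mathcal S)$. We allow vector bundles of finite rank on $B$ as additional summands of the space on which $\mathcal S$ acts. Then $\mathcal S$ is dense and closed under holomorphic functional calculus in the algebra of compact operators on a full Hilbert $C(B)$-module. So these summands induce an isomorphism $K^0(B)\to K_0(\mathcal S)$. After stabilization, a smooth path of idempotents which is constant modulo $\mathcal S$ therefore leads to a cube that is the sum of a constant cube and a virtual vector bundle $W_0$ with connection.

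Let $\gamma$ be the sum of the transgressions of all the paths. We define
$$
\widehat\ch(e,D)=\widehat\ch(W_0)-\iota(\gamma).
$$
Two choices in Step~2 give virtual bundles with the same class in $K^0(B)$. After stabilization we join them by a path of virtual bundles and obtain a loop of idempotents. By Step~2 over $B\times S^1$, the form $\ch$ of this loop is cohomologous to that of a virtual bundle. Hence $\iota$ vanishes on its transgression, and by~\eqref{homot} the character does not depend on the choice.

The construction commutes with base change. By~\eqref{homot} it then does not depend on the reference connection $\nabla$. It is compatible with direct sums and with tensoring by $W$, since all the paths are.
\end{proof}

\begin{nt}\label{local}
Step~1 uses finitely many products of the given operators, and Step~2 uses only a compactly supported kernel. Suppose that the differences in the direction $j=0$ are supported in a compact subset of an open set $U\subset M$, and that all kernels are supported sufficiently near the diagonal. Then $\widehat\ch(e,D)$ depends only on the data over $U$.
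\end{nt}

\section{Polarizations}\label{sec-pol}

\subsection{Definition and existence}
\begin{defin}\label{model}
A {\em model} consists of a connected closed manifold $Y$ with $H^{\rm odd}(Y,\Q)=0$, an oriented real vector bundle $V$ of rank $d$ on $Y$, an integer $N\ge0$, and a smooth map
$$
p=(p_1,\dots,p_n):S(V)\times\T^N\longrightarrow[0,1]^n,\qquad n=d+N .
$$
Put $Z_j^+=\supp p_j$, $Z_j^-=\supp(1-p_j)$ and $Z_j^0=Z_j^+\cap Z_j^-$. We require that $\bigcap_jZ_j^0=\emptyset$, so that $p$ takes values in the boundary of the cube. We also require that the degree $k$ of $p:S^{d-1}\times\T^N\to\partial[0,1]^n$ is not zero.
\end{defin}
The sign convention for $k$ is fixed by formula~\eqref{degree} below.

\begin{defin}
A {\em polarization} of $q_*E$ consists of a model, a map of ori\-ent\-ed bundles $T^*\to V$ which is an isomorphism on fibres, and operators $P_1,\dots,P_n\in\Psi$ over $B\times\T^N$ acting on $E$. We require that $P_j$ and $1-P_j$ have microsupports in the preimages of $Z_j^+$ and $Z_j^-$ respectively.
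\end{defin}
We keep the notation $p_j$, $Z_j^\pm$, $Z_j^0$ for the pullbacks to $S^*\times\T^N$. For given $p$ the operators $P_j$ exist, since we can quantize the symbols $p_j$, and they form a convex set. They are not assumed to be parallel along $\V$.

\begin{prop}\label{exist}
A polarization exists if $T$ is trivial, with $N=0$ and $k=\pm1$. It also exists for every $q$ if $d$ is odd, with $N\le1$.
\end{prop}
\begin{proof}
It suffices to find a smooth map of nonzero degree to $\partial[0,1]^n$. We then compose each coordinate with a smooth self-map of $[0,1]$ which equals $0$ near $0$ and $1$ near $1$.

If $T$ is trivial, which includes the case $d=1$, let $Y$ be a point. If $d\ge3$ is odd, let $Y$ be the Grassmannian of oriented $d$-planes in $\R^l$ for a large odd $l$, and let $V$ be the tautological bundle. Then $Y$ is a quotient of compact connected Lie groups of equal rank, so $H^{\rm odd}(Y,\Q)=0$. The Euler class of the vertical tangent bundle of $S(V)\to Y$ is nonzero on $S^{d-1}$. Its product with the generator of $H^1(S^1)$ has the odd degree $d$. By \cite{Se}, a nonzero multiple of a class of odd degree $d$ on a finite complex is induced by a map to $S^d$. This gives the required map $S(V)\times S^1\to S^d$.
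\end{proof}

\subsection{The Chern character of a polarization}\label{sec-ch}
We will need a version with compact supports. A {\em pair} $(E,E')$ consists of two subbundles of a trivial bundle which coincide outside a compact subset of $M$. We choose their connections, and the kernels of their operators $P_j$, to coincide outside a compact set as well. Every trace below means the trace of the difference of the expressions for $E$ and $E'$. Likewise $\ch(E)$ stands for $\ch(E)-\ch(E')$. For closed fibres we can take $E'=0$.

Let $z_1,\dots,z_n$ be the coordinates on a new torus $\T^n$, and put $\theta_j=dz_j/z_j$. We work over $B\times\T^N\times\T^n$ with the ideals defined by the sets $Z_j^0$. Modulo $I_j$ the operator $P_j$ is a central parallel idempotent. Hence $x_j=1+(z_j-1)P_j$ and $y_j=1+(z_j^{-1}-1)P_j$ are inverse to each other modulo $I_j$. The invertible matrix
$$
W_j=\begin{pmatrix}1&x_j\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-y_j&1\end{pmatrix}\begin{pmatrix}1&x_j\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
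$$
is congruent to $x_j\oplus y_j$ modulo $I_j$.

Let $W_j$ act on sections of $E\otimes(\C^2)^{\otimes n}$ through the $j$th factor $\C^2$. Let $\varepsilon$ be the projection onto $E\otimes(\C\oplus0)^{\otimes n}$. For $J\subset\{1,\dots,n\}$ let $W_J$ be the ordered product of the $W_j$ with $j\in J$, and put
$$
e_J=W_J\,\varepsilon\,W_J^{-1},\qquad D_J=W_J\,\varepsilon\Bigl(\nabla+\sum_{j\in J}P_j\theta_j\Bigr)W_J^{-1}.
$$
Define $e_{J\cup\{0\}}$ and $D_{J\cup\{0\}}$ in the same way from $E'$. This is a cube. Indeed, modulo $I_j$ the matrix $W_j$ commutes with $\varepsilon$ and with the other matrices $W_l$, and $x_j(\nabla+P_j\theta_j)y_j\equiv\nabla$.

We define a character on $B\times\T^N$ by
$$
\widehat\Ch=(-2\pi i)^{-n}\int_{\T^n}\widehat\ch(e,D).
$$

\begin{prop}\label{curv}
The curvature $\omega$ of $\widehat\Ch$ is the trace of the coefficient of $\theta_1\cdots\theta_n$ in
\begin{equation}\label{form}
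\exp\Bigl(R+\sum_j[\nabla,P_j]\,\theta_j+\sum_{j<l}[P_j,P_l]\,\theta_j\theta_l\Bigr).
\end{equation}
For a family with a compatible connection, $\omega$ has defect at most $n$.
\end{prop}
\begin{proof}
The curvature $D_J^2$ is conjugate to $(\nabla+\sum_{j\in J}P_j\theta_j)^2$. It does not contain $\theta_j$ if $j\notin J$. So only the sets $J\supset\{1,\dots,n\}$ contribute to the integral, and they give~\eqref{form}. The coefficient of $\theta_1\cdots\theta_n$ lies in $I_1\cap\dots\cap I_n$, so the conjugation does not change the trace. Each of its terms is a product of factors $R\in F^1\Omega^2$, of $0$-forms, and of at most $n$ forms of degree one.
\end{proof}

\begin{defin}
For a polarized family, $\Ch_m(q_*E)\in H_D^{2m+d}(B,\Q(m))$ is the class of the component of degree $2m+d$ of $\frac1k\int_{\T^N}\widehat\Ch$, computed with a compatible connection.
\end{defin}
This component comes from $\widehat\ch_{m+n}(e,D)$, so it has coefficients $\Q(m)$. Its curvature lies in $F^m$ by Proposition~\ref{curv}. The same proposition over $B\times[0,1]$ and formula~\eqref{homot} show that the class depends neither on the compatible connection nor on the choice of the $P_j$.

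\section{Comparison of differential forms}\label{sec-loc}

Extend the $p_j$ to smooth functions on $T^*\times\T^N$ which are homogeneous of degree zero away from a neighbourhood of the zero section. Define an $n$-form $\beta$ by $\prod_j(dp_j\,\theta_j)=\beta\,\theta_1\cdots\theta_n$. Its support is proper over $M$. The $2d$-dimensional fibres of $T^*\to B$ will be oriented in Lemma~\ref{fixed}. We fix the sign of the degree $k$ by the formula
\begin{equation}\label{degree}
\int_{\T^N}\int_{T^*/B}\beta\,\zeta=k\,q_*\zeta
\end{equation}
for even forms $\zeta$ on $M$ with compact support. In the rest of this section we write $B$ for $B\times\T^N$.

\begin{Th}\label{th-loc}
There is a form $\tau$ on $B$ such that
$$
\omega-(2\pi i)^{-d}\int_{T^*/B}\beta\,\Td(T_\C)\ch(E)=d\tau .
$$
For a family with a compatible connection, $\tau$ has defect at most $n-1$.

The form $\tau$ depends on auxiliary choices, any two of which can be joined over $B\times[0,1]$. For corresponding choices it commutes with base change, is additive, and depends only on the data near the set where $E$ and $E'$ differ. It is multiplied by $\ch(W)$ when the pair is tensored with a bundle $W$ from the base.
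\end{Th}

The proof occupies Sections~\ref{sec-var}--\ref{sec-comp}.

\subsection{Additional variables}\label{sec-var}
Choose real vertical vector fields $X_1,\dots,X_L$ which span $T$. Let $\mu:T^*\to\R^L$ be the map with components $\langle\xi,X_a\rangle$. We require that $\mu$ induces an injection $S^*\to B\times S^{L-1}$. To obtain this, we multiply a spanning set by $1$ and by the coordinates of an embedding of $M$ in a Euclidean space. If $M$ is not compact, we multiply all the $X_a$ by one positive function to make them bounded in a complete metric.

Let $u=(u_a)$ be a small vector in $\R^L$, and put $X_u=\sum u_aX_a$. Adjoin odd variables $\alpha_a$, and extend $d$ by the rules $d\alpha_a=u_a$ and $du_a=0$. We assign the defect $-1$ to $\alpha_a$ and the defect $0$ to functions of $u$. Then $d$ still raises the defect by at most one. Put
$$
\nabla^\sharp=\nabla+\sum_a\alpha_a\nabla^E_{X_a},\qquad \mathbf R=(\nabla^\sharp)^2=\nabla^E_{\mathbf v}+\mathbf a .
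$$
Here $\mathbf v$ is a vertical vector field and $\mathbf a$ is an endomorphism of $E$, both with even coefficients. The operator $\mathbf R-\nabla^E_{X_u}$ has nilpotent coefficients.

In coordinates $x^l$ on the fibres, $\nabla^\sharp$ acts on functions as $d_B+\sum w^l\partial_l$ with odd $w^l$, where $d_B$ is $d$ for fixed $x$. The forms $\varpi^l=dx^l-w^l$ are the components of a $T_\C$-valued form $\varpi$, and $\nabla^E=\nabla^\sharp+\sum\varpi^l\nabla^E_{\partial_l}$. Let $\nabla^\sharp$ act on $T_\C$ by Lie derivatives, and define a connection on $T_\C$ by the analogous formula. For $u=\alpha=0$ it is $\nabla^T$. Denote the two curvatures by $R^E$ and $R^T$. Squaring these formulas, we obtain modulo the forms $\varpi^l$
\begin{equation}\label{hor}
d\varpi^l\equiv-\mathbf v^l,\qquad R^E\equiv\mathbf a,\qquad R^T\equiv\mathop{\rm Lie}\nolimits_{\mathbf v}-\nabla^T_{\mathbf v}.
\end{equation}

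Put $\Theta=\Td(R^T)\tr e^{R^E}$ and $\kappa=\langle\xi,\varpi\rangle$. For a form $\zeta$ of polynomial growth on $T^*$ define
$$
\mathcal I(\zeta)=(2\pi i)^{-d}\int_{T^*/B}\zeta\,e^{-i\,d\kappa}\,\Theta .
$$
The form $e^{-i\,d\kappa}$ is the product of $e^{i\mu(\xi)\cdot u}$ and a polynomial in $\xi$. Integration against a test function of $u$ makes the integrand rapidly decreasing. So $\mathcal I(\zeta)$ is a distribution in $u$, and $\mathcal I$ commutes with $d$.

For a compatible connection, filter the forms on $T^*$ by the powers of the ideal generated by $F^1\Omega(M)$. Then $\kappa$ has defect at most $-1$, while $d\kappa$, $\Theta$ and $\mathbf R$ have defect at most $0$. Integration along $T^*\to B$ lowers the degree by $2d$ and the filtration by at most $d$. Hence $\mathcal I$ does not raise the defect.

\subsection{The fixed point formula}
The Duhamel expansion of $e^{\mathbf R}$ is finite. It expresses $e^{\mathbf R}$ as the product of the transport along the flow of $X_u$ and a differential operator. Since the $X_a$ span $T$, integration against a test function of $u$ makes $e^{\mathbf R}$ smoothing. So $\Tr e^{\mathbf R}$ is also a distribution in $u$.

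\begin{lemma}\label{fixed}
The fibres of $T^*\to B$ have an orientation, which differs from the symplectic one by a sign depending only on $d$, such that $\Tr e^{\mathbf R}=\mathcal I(1)$ near $u=0$.
\end{lemma}
\begin{proof}
Let $\varphi_t$ be the flow of $\mathbf v$. It is a nilpotent deformation of the flow of $X_u$. In local coordinates and a local frame we have $(e^{\mathbf R}s)(x)=g(x)\,s(\varphi_1(x))$ for a matrix $g$. Hence
$$
\Tr e^{\mathbf R}=\int\tr g(x)\;\delta(\varphi_1(x)-x)\,dx .
$$
Since $\frac d{dt}\varphi_t(x)=\varphi_t'(x)\mathbf v(x)$, we have $\varphi_1(x)-x=G(x)\mathbf v(x)$ with $G=\int_0^1\varphi'_t\,dt$. Let $A$ be the Jacobi matrix of $\mathbf v$. Modulo the ideal generated by the components of $\mathbf v(x)$ we have
$$
G\equiv\frac{e^A-1}{A},\qquad g\equiv e^{\mathbf a},\qquad \mathop{\rm Lie}\nolimits_{\mathbf v}-\nabla^T_{\mathbf v}\equiv-A .
$$
This ideal annihilates $\delta(\mathbf v)$, and $\delta(G\mathbf v)=\delta(\mathbf v)/\det G$. Therefore
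\begin{equation}\label{AB}
\Tr e^{\mathbf R}=\int\delta(\mathbf v(x))\,\Td(-A)\,\tr e^{\mathbf a}\,dx .
\end{equation}

In $\mathcal I(1)$ the forms $d\xi_l$ occur only in the term $\sum d\xi_l\,\varpi^l$ of $d\kappa$. So every term which contributes contains all the $\varpi^l$, and we may use~\eqref{hor} in the other factors. We obtain
$$
\mathcal I(1)=\pm(2\pi)^{-d}\iint e^{i\langle\xi,\mathbf v\rangle}\,\Td(\mathop{\rm Lie}\nolimits_{\mathbf v}-\nabla^T_{\mathbf v})\,\tr e^{\mathbf a}\,d\xi\,dx ,
$$
where the sign depends only on $d$ and the orientation. Up to this sign, the expression equals~\eqref{AB}.
\end{proof}

\subsection{Two decompositions of the distribution}
We now regard the $\theta_j$ as odd variables and adjoin even variables $s_j^+$, $s_j^-$. The product of any two of these variables with the same index $j$ is declared to be zero. We define a differential by $\partial\theta_j=s_j^+-s_j^-$, and put $\mathbf d=d+\partial$. We assign the defect $-1$ to $\theta_j$ and the defect $0$ to $s_j^\pm$.

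For $\sigma\in\{+,-,0\}^n$ let $\mathfrak m_\sigma$ be the monomial whose $j$th factor is $s_j^+$, $s_j^-$ or $\theta_j$ according to $\sigma_j$. The {\em augmentation} of $\sum\Phi_\sigma\mathfrak m_\sigma$ is the sum of the $\Phi_\sigma$ over $\sigma\in\{+,-\}^n$. We write $\Phi_{\rm top}$ for the coefficient of $\theta_1\cdots\theta_n$.

Put $\mathbb A=\nabla^\sharp+\partial+\sum P_j\theta_j$ and
\begin{align*}
\mathbf F&=\mathbb A^2+\sum_js_j^-\\
&=\mathbf R+\sum_j\bigl([\nabla^\sharp,P_j]\,\theta_j+P_js_j^++(1-P_j)s_j^-\bigr)+\sum_{j<l}[P_j,P_l]\,\theta_j\theta_l .
\end{align*}
Let $\Phi=\sum\Phi_\sigma\mathfrak m_\sigma$ be the part of the distribution $\Tr e^{\mathbf F}$ which involves every index $j$. Its classical analog is
$$
\Phi'=\mathcal I\Bigl(\prod_j\bigl(dp_j\,\theta_j+p_js_j^++(1-p_j)s_j^-\bigr)\Bigr).
$$

\begin{lemma}\label{two}
\begin{enumerate}
\item $\Phi$ and $\Phi'$ are $\mathbf d$-closed and have the same augmentation.
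\item For a compatible connection they have defect at most $0$.
\item Fix a conic neighbourhood of $\mu\bigl(\bigcap_jZ_j^{\sigma_j}\bigr)$ in $B\times\R^L$. If a test function $\psi(u)$ is supported sufficiently near $0$, then the Fourier transforms of $\psi\Phi_\sigma$ and $\psi\Phi'_\sigma$ are rapidly decreasing, with all derivatives, outside this neighbourhood.
\end{enumerate}
\end{lemma}
Here and below, $S^*$ is restricted to a compact neighbourhood of the set where the data for $E$ and $E'$ differ.
\begin{proof}
1. We have $[\mathbb A,\mathbf F]=0$. So $\mathbf d\Tr e^{\mathbf F}$ is the trace of the commutator of $e^{\mathbf F}$ with an operator which does not depend on $u$. This trace vanishes, because $e^{\mathbf F}$ becomes smoothing after integration against a test function. The $j$th factor in $\Phi'$ equals $\mathbf d(p_j\theta_j)+s_j^-$, so $\Phi'$ is closed as well.

The augmentation is obtained by putting $\theta_j=0$ and $s_j^+=s_j^-$ and taking the coefficient of $\prod s_j^+$. This gives $\Tr e^{\mathbf R}$ and $\mathcal I(1)$. They are equal by Lemma~\ref{fixed}.

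2. Every term of $\mathbf F$ and every factor in $\Phi'$ has defect at most $0$.

3. By the Duhamel formula, the coefficient of $\mathfrak m_\sigma$ in $e^{\mathbf F}$ is the product of the transport along the time one flow $\phi_u$ of $X_u$ and a pseudodifferential operator. This operator is a finite sum of integrals of products. For every $j$, each product contains a factor with microsupport in $Z_j^{\sigma_j}$, conjugated by a flow which tends to the identity as $u\to0$. Hence $\Phi_\sigma$ is a sum of local integrals
$$
\iint e^{i\langle\xi,\phi_u(x)-x\rangle}\,b(x,\xi,u)\,dx\,d\xi ,
$$
where the symbol $b$ is rapidly decreasing outside a small conic neighbourhood of $\bigcap_jZ_j^{\sigma_j}$. The part of the integral outside this neighbourhood is smooth in $u$.

In the Fourier transform at a point $\eta$, the gradient of the phase in $u$ is $\mu(\xi)-\eta+O(|u||\xi|)$. On the remaining part, and for $\eta$ outside the given neighbourhood, its length is at least a constant times $|\xi|+|\eta|$. Integration by parts in $u$ gives the assertion. The same argument applies to $\Phi'_\sigma$, whose phase is $\mu(\xi)\cdot u$.
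\end{proof}

\subsection{Comparison of the decompositions}\label{sec-comp}
Recall that $\mu:S^*\to B\times S^{L-1}$ is injective. So we can choose closed neighbourhoods $C_j^\pm$ of $\mu(Z_j^\pm)$ such that the sets $C_j^0=C_j^+\cap C_j^-$ have empty intersection. Choose a closed neighbourhood $C$ of $\mu(S^*)$ which, for every $j$, is covered by the interiors of $C_j^+$ and $C_j^-$. We identify these sets with the corresponding cones in $B\times\R^L$.

Choose smooth functions $\chi_j(b,\eta)$ with bounded derivatives such that, for large $|\eta|$,
$$
C\cap\supp\chi_j\subset C_j^+,\qquad C\cap\supp(1-\chi_j)\subset C_j^- .
$$
They act as Fourier multipliers on distributions in $u$.

Let $\mathcal C$ be the complex, with differential $\mathbf d$, of sums $\sum\Delta_\sigma\mathfrak m_\sigma$ with zero augmentation whose coefficients satisfy the following conditions. The Fourier transform of $\Delta_\sigma$ is smooth, and all its derivatives have polynomial growth and are rapidly decreasing outside $C\cap\bigcap_jC_j^{\sigma_j}$. In particular, the coefficients of $\Delta_{\rm top}$ are Schwartz functions of $u$.

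Take $\psi$ with small support and equal to $1$ near $0$. Multiplication by $\psi$ commutes with $\mathbf d$. By Lemma~\ref{two}, $\Delta=\psi\cdot(\Phi-\Phi')$ is a cocycle of $\mathcal C$.

Define an odd operator $h_j$ and an even operator $\pi_j$, acting on the $j$th factor of a monomial, by
\begin{gather*}
h_js_j^+=(1-\chi_j)\theta_j,\qquad h_js_j^-=-\chi_j\theta_j,\qquad h_j\theta_j=0,\\
\pi_js_j^\pm=\chi_js_j^++(1-\chi_j)s_j^-,\qquad \pi_j\theta_j=0 .
\end{gather*}
They preserve the conditions on the Fourier transforms, and $[\partial,h_j]=1-\pi_j$. The product $\pi_1\cdots\pi_n$ factors through the augmentation. So the operator $h=\sum_j\pi_1\cdots\pi_{j-1}h_j$ preserves $\mathcal C$ and satisfies $[\partial,h]=1$ on it.

It follows that $[\mathbf d,h]=1+[d,h]$ on $\mathcal C$. This operator commutes with $\mathbf d$. It is invertible, because $[d,h]$ increases the number of the variables $\theta_j$ and is therefore nilpotent. Hence
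$$
\Delta=\mathbf d\,\Xi,\qquad\text{where}\quad\Xi=h\,(1+[d,h])^{-1}\Delta .
$$
No element in the image of $\partial$ contains $\theta_1\cdots\theta_n$, so $\Delta_{\rm top}=d\,\Xi_{\rm top}$. Both sides are smooth in $u$. We can therefore put $u=\alpha=0$, and this substitution commutes with $d$.

The substitution takes $\Phi_{\rm top}$ to $\omega$, by Proposition~\ref{curv}. It takes $\Phi'_{\rm top}$ to $(2\pi i)^{-d}\int_{T^*/B}\beta\,e^{-i\,d\kappa}\,\Td(T_\C)\ch(E)$. So the formula of Theorem~\ref{th-loc} holds with
$$
\tau=\Bigl(\Xi_{\rm top}+(2\pi i)^{-d}\int_{T^*/B}\kappa\;\frac{e^{-i\,d\kappa}-1}{d\kappa}\;\beta\,\Theta\Bigr)\Big|_{u=\alpha=0}.
$$

Suppose that the connection is compatible. The operator $h$ lowers the defect by one, so $[d,h]$ does not raise it. Thus $\Xi$ has defect at most $-1$, and $\Xi_{\rm top}$ has defect at most $n-1$. The second summand of $\tau$ satisfies the same bound, because $\kappa$ and $\beta$ have defects at most $-1$ and $n$.

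The auxiliary choices are the fields $X_a$, the extensions of the $p_j$, and the functions $\psi$ and $\chi_j$. Adjoining zero vector fields, with a product cutoff and the same $\chi_j$, does not change $\tau$. Two systems $X$ and $X'$ are then joined by $((1-t)X,\,tX')$. The support of $\psi$ and the set $C$ can be shrunk, and the other choices are convex. So any two sets of choices can be joined.

Finally, $\Delta$ is additive, depends only on the data near the set where $E$ and $E'$ differ, and commutes with base change. It is multiplied by the closed form $\ch(W)$ under tensoring with $W$, and multiplication by this form commutes with $d$ and $h$. Hence $\tau$ has the same properties. Theorem~\ref{th-loc} is proved.\qed

\section{Riemann--Roch theorem and applications}\label{sec-RR}

\subsection{The locally constant class}
Fix a model. By Theorem~\ref{th-loc} and formula~\eqref{degree}, the character
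$$
\varrho=\int_{\T^N}\bigl(\widehat\Ch-\iota(\tau)\bigr)-k\,(2\pi i)^{-d}\,q_*\bigl(\widehat\Td(T_\C)\,\widehat\ch(E)\bigr)
$$
has zero curvature. Its components are therefore classes
$$
\varrho_m\in H^{2m+d-1}(B,\C/\Q(m)).
$$
They are defined for any submersion $q$ with a bundle map $T^*\to V$ and any pair $(E,E')$. No involutive structure is needed.

The class $\varrho$ commutes with base change. By~\eqref{homot} it is invariant under homotopies of all the data. It is additive, so it depends on the pair only through its class $x$ in the $K$-group with compact supports $K_c(M)$. By Remark~\ref{local} and Theorem~\ref{th-loc} it does not change when $x$ is extended by zero from an open subset. Finally,
\begin{equation}\label{mult}
\varrho(x\cdot q^*W)=\varrho(x)\cup\ch(W)\qquad\text{for }W\in K(B).
\end{equation}

\begin{Th}\label{th-flat}
If $q$ is a fibre bundle with closed fibres, then $\varrho=0$.
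\end{Th}
\begin{proof}
{\em Step 1.} We reduce to the case when the nonempty fibres are vector spaces. Choose an embedding $(q,g):M\to B\times\R^{2l}$ over $B$ and a fibrewise tubular neighbourhood $r:U\to M$ of its image. Let $\mathfrak b\in K_c(\R^{2l})\subset K(S^{2l})$ be the Bott class. Consider the class $x\times\mathfrak b$ on the fibration $M\times S^{2l}\to B\times S^{2l}$. By~\eqref{mult} it suffices to prove that $\varrho(x\times\mathfrak b)=0$.

Translation by $tg$, $0\le t\le1$, shows that this class has a representative supported in the set of points $(z,w)$ with $|w-g(z)|\le\epsilon$. For small $\epsilon$ the point $(q(z),w)$ then lies in $U$, and $z$ is close to $r(q(z),w)$. So $x\times\mathfrak b$ is extended by zero from an open set which is isomorphic to the vector bundle $r^*T$ over $U$. On this set we deform the map to $Y$ to one which is constant along the fibres.

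{\em Step 2.} We have arrived at the following situation over a compact manifold $B'$. There are an open set $U\subset B'$, a map $\gamma:U\to Y$ and a class $y\in K_c(\gamma^*V)$, and the submersion is $\gamma^*V\to B'$. We show that $\varrho$ vanishes for every such triple.

Let $\mathcal Y\to Y$ be the bundle whose fibre is the space of based maps from the one-point compactification of the fibre of $V$ to $\Z\times BU$. The constant maps give a section $Y\subset\mathcal Y$. Collapsing the complement of $U$ identifies triples, up to concordance, with homotopy classes of maps $B'\to\mathcal Y/Y$.

Every finite complex is homotopy equivalent to a compact manifold, and $\C/\Q(m)$ is a $\Q$-vector space. Hence $\varrho_m$ is induced by a class in the reduced cohomology of $\mathcal Y/Y$. Since $Y$ is a retract of $\mathcal Y$, it suffices to show that the pullback of this class to $\mathcal Y$ is zero.

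{\em Step 3.} Recall that $H^{\rm odd}(Y,\Q)=0$. If $d$ is even, the fibre of $\mathcal Y$ is $\Z\times BU$ by Bott periodicity. The monodromy on its cohomology is trivial, since $V$ is oriented. So $H^{\rm odd}(\mathcal Y,\Q)=0$. The class $\varrho_m$ has odd degree, and therefore it vanishes.

If $d$ is odd, the fibre is the stable unitary group. By the Leray--Hirsch theorem, $H^*(\mathcal Y,\Q)$ is the exterior algebra over $H^*(Y,\Q)$ on the fibre integrals of the $\ch_j(y)$, $2j>d$. These generators have odd degrees. The map $y\mapsto2y$ doubles each generator, and it doubles $\varrho_m$. So $\varrho_m$ is linear in the generators. Every nonzero linear element has odd degree, while the degree of $\varrho_m$ is even. Hence $\varrho_m=0$.
\end{proof}

\subsection{The Riemann--Roch theorem}
Proposition~\ref{exist} provides a polarization when $d$ is odd or $T$ is trivial. For an arbitrary family with even $d$ we proceed as follows. Consider the family
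$$
q':M\times S^1\times S^1\longrightarrow B\times S^1
$$
with fibres of dimension $d+1$. Let $\mathcal L$ be a line bundle of degree $\pm1$ on $S^1\times S^1$ with a connection, and put
\begin{equation}\label{even}
\Ch_m(q_*E)=\int_{S^1}\Ch_m\bigl(q'_*(E\boxtimes\mathcal L)\bigr).
\end{equation}
The sign of the degree is chosen so that the iterated integral of $\ch_1(\mathcal L)$ equals $2\pi i$.

\begin{Th}\label{main}
For every family with closed oriented fibres of dimension $d\ge1$ and every $m\ge1$, in the group $H_D^{2m+d}(B,\Q(m))$ we have
$$
\Ch_m(q_*E)=(2\pi i)^{-d}\,q_*\bigl(\Td(T_\C)\ch(E)\bigr)_{m+d}.
$$
In particular, the left hand side does not depend on the polarization.
\end{Th}
\begin{proof}
Suppose first that the family is polarized, and take a compatible connection. By Theorem~\ref{th-flat}, the characters which represent the two sides differ by $\iota$ of the component of degree $2m+d-1$ of $\frac1k\int_{\T^N}\tau$. This component comes from the component of $\tau$ of degree $2m+n-1$. Since $\tau$ has defect at most $n-1$, the latter lies in $F^m$. Hence the two classes are equal.

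In the case~\eqref{even} we apply this result to $q'$. The additional circle does not change the Todd class. The integral of $\widehat\ch_j(\mathcal L)$ over the torus is a character of degree $2j-2$ on a point, so it vanishes for $j\ne1$. For $j=1$ it equals $2\pi i$. The projection formula completes the proof.
\end{proof}

\subsection{Applications}\label{sec-app}
Let $\Sigma$ be a closed oriented manifold of dimension $d$ with a complex vector bundle $E$. Let $\Gamma$ be the group of smooth automorphisms of the pair $(\Sigma,E)$ which preserve the orientation, with the discrete topology. The classes $\Ch_m$ of flat families commute with base change. So we obtain the following statement.

\begin{cor}
The polarized space $C^\infty(\Sigma,E)$ defines classes
$$
\Ch_m\in H^{2m+d-1}(\Gamma,\C/\Q(m)),\qquad m\ge1 .
$$
In particular, $\Ch_1\in H^{d+1}(\Gamma,\C^*\otimes\Q)$. They are $(2\pi i)^{-d}$ times the integrals over $\Sigma$ of the Cheeger--Simons classes of the polynomials $(\Td\cdot\ch)_{m+d}$.
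\end{cor}

\begin{nt}
Let $E$ be the trivial line bundle. For $d=1$ the class $\Ch_1$ is, up to sign, $\frac1{24\pi i}$ times the fibre integral of the Godbillon--Vey class. By \cite{Th} it varies continuously under deformations of the flat structure. So Theorem~\ref{main} is not a consequence of its topological version. For $d=2$ the class $\Ch_1$ corresponds to the polynomial $c_1c_2/24$, and for $d=3$ to $\Td_4$. Thus the polarization produces secondary classes of diffeomorphism groups of the type considered in \cite{Bo}.
\end{nt}

Next we obtain a reciprocity law. For $d=m=1$ it says, modulo torsion, that the gerbes of the boundary circles of a holomorphic family of bordered Riemann surfaces have trivial product.

\begin{cor}
Let $X\to B$ be a holomorphic submersion of relative dimension $d$ over a closed complex manifold, and let $E$ be a holomorphic vector bundle on $X$. Let $q_\nu:M_\nu\to B$ be finitely many families in $X$ as in example~{\rm(c)}. Suppose that their disjoint union is the fibrewise boundary of a fibre bundle $Q\to B$ with compact oriented fibres, and that the inclusions extend to a smooth map $Q\to X$ over $B$. Then for all $m\ge1$
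$$
\sum_\nu\Ch_m\bigl((q_\nu)_*E\bigr)=0\qquad\text{in }\ H_D^{2m+d}(B,\Q(m)).
$$
\end{cor}
\begin{proof}
The bundle $T_\C$ of $M_\nu$, with its partial connection, is the restriction of the holomorphic vertical tangent bundle of $X$. Choose connections of type $(1,0)$ on the latter bundle and on $E$. They define a character $(\widehat\Td\;\widehat\ch)_{m+d}$ on $X$. By Theorem~\ref{main} and the Stokes formula, the sum is represented, up to a constant, by $\iota$ of the integral along $Q\to B$ of the curvature of this character. The curvature lies in $F^{m+d}\Omega(X)$, which is contained in the ideal generated by $F^m\Omega(B)$. So its integral lies in $F^m\Omega(B)$.
\end{proof}

\end{document}
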